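\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\new}{\mathrm{new}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\sgn}{sgn}

\title{Murmurations of modular forms without root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

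\begin{document}

\begin{abstract}
We average the $\ell$-th Fourier coefficient over the newforms of a fixed weight and level between $X$ and $\beta X$, without weighting by root numbers. After scaling by the square root of the level and smoothing over a short interval of primes $\ell$, the averages converge to an explicit function of $\ell/X$. This proves a conjecture of K.~Martin for the family of all levels and for the family of square-free levels, and a fixed Atkin--Lehner sign may be included. We also prove the part of his conjecture in which the sign is taken at all but a fixed part of the level. The proofs use the recently established zero-free half-plane for Dirichlet $L$-functions.
\end{abstract}

\maketitle

\section{Introduction}
The Fourier coefficients of modular forms encode a great deal of arithmetic, and much of what is known about their distribution comes from averaging over families. When the prime $\ell$ is small compared with the level, the trace formula describes the $\ell$-th coefficients very accurately. When $\ell$ is of the same size as the level, the averages follow oscillating patterns known as murmurations.

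Murmurations are usually understood as a correlation between coefficients and root numbers. The forms of root number $+1$ and $-1$ give opposite patterns, which cancel when all forms are taken together. K.~Martin found numerically that a second pattern, smaller by the square root of the level, survives this cancellation. He conjectured that it has a limit \cite[Conjecture 1.8]{Martin}.

In this paper we prove that the limit exists for newforms of arbitrary level and for newforms of square-free level, in every even weight (Theorem \ref{TypeII}). We deduce this from an explicit asymptotic formula with a power saving (Theorem \ref{MainTheorem}). The forms may be weighted by an Atkin--Lehner sign at a fixed set of primes. We also settle the first part of the conjecture, in which the sign is taken at all but a fixed part of the level (Theorem \ref{TypeI}). The remaining families in the conjecture, those of Martin's Type III, are not treated here.

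Murmurations were discovered for elliptic curves by He, Lee, Oliver and Pozdnyakov in \cite{HLOP}. The first proof was given by Zubrilina in \cite{Zubrilina}, for newforms of square-free level weighted by their root numbers. Results in the weight aspect \cite{BBLLD}, for Maass forms \cite{Maass} and in the depth aspect \cite{Depth} followed. Martin proved the first part of his conjecture for certain square-free families when $\ell/X$ is small \cite[Theorem 1.9]{Martin}. To our knowledge, no case of the second part, which contains the averages without root numbers, was previously known.

Two difficulties are pointed out in \cite[Sections 3 and 4]{Variations}. With root numbers, the trace formula at each level contains a bounded number of class numbers, whereas without them it contains about $\sqrt{\ell}$. Moreover, in weight 2 it contains a multiple of the M\"obius function, whose sum over the level is expected to exceed the conjectured main term infinitely often. We absorb the M\"obius term into a trace at fixed level, and bound the contribution of the other small levels with Heath-Brown's large sieve \cite{HB}. For the large levels we sum over $\ell$ by the circle method and apply Poisson summation to the discriminant. The main term comes essentially from square frequencies, as it does in the work on real characters of Conrey, Farmer and Soundararajan \cite{CFS} and of Lee, Oliver and Pozdnyakov \cite{LOP}.

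Section \ref{Results} sets out the background and states the three theorems. Section \ref{Structure} expresses the trace formula in terms of local densities and evaluates these. Section \ref{Deriving} contains the analytic estimates and completes the proofs.

\section{The murmuration formula}
\label{Results}
\subsection{Preliminary theory}
Fix an even weight $k\ge2$ and a real number $\beta>1$. The letters $p$ and $\ell$ denote primes. We write $e(x)=e^{2\pi ix}$ and $\psi(d)=d\prod_{p\mid d}(1+1/p)$, and $\den(r)$ is the denominator of $r\in\Q$. A star restricts a sum to reduced residues. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, $k$, $\beta$, the family and the constant $C$ in the theorems.

A \emph{family} is a set of coprime pairs $(Q,M)$ of positive integers with $Q$ square-free. Let $W_Q$ be the Atkin--Lehner involution. For $\ell\nmid QM$ set:
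\begin{equation}
t_\ell(Q,M)=\ell^{1-k/2}\Tr\left(T_\ell W_Q\mid S_k^{\new}(\Gamma_0(QM))\right).
\end{equation}
Summing over the pairs in the family with $X\le QM\le\beta X$ and $\ell\nmid QM$, we define:
\begin{equation}
\cN(\ell)=\sum\sqrt M\,t_\ell(Q,M),\qquad \cD(\ell)=\sum\dim S_k^{\new}(\Gamma_0(QM)).
\end{equation}
Put $A(\ell,X)=\cN(\ell)/\cD(\ell)$, and let $\widetilde A_\delta(\ell,X)$ be the mean of $A(\ell',X)$ over the primes $\ell\le\ell'<\ell+\ell^\delta$.

A family has \emph{Type I} if $M$ is fixed and $Q$ runs over the square-free integers coprime to $M$, or over those with a given number of prime factors. In a family of \emph{Type II}, $Q$ is fixed and $M$ runs over a set $\cM$. In this paper $\cM$ consists of all positive integers coprime to $Q$, or of all square-free ones. The case $Q=1$ is that of no root numbers. Martin conjectures that if $\ell,X\to\infty$ with $\ell/X\to x$, then $A(\ell,X)$ converges in Type I, and $\widetilde A_\delta(\ell,X)$ converges in Type II for some $\delta<1$, to a continuous function of $(x,\beta)\in[0,\infty)\times(1,\infty)$.

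For an integer $\Delta<0$, let $H_d(\Delta)$ be the number of $\Gamma_0(d)$-classes of positive definite integral binary quadratic forms of discriminant $\Delta$ with first coefficient divisible by $d$. Each class is weighted by the reciprocal of the order of its stabiliser in $\Gamma_0(d)/\{\pm1\}$. Thus $H_1(\Delta)\ll|\Delta|^{1/2+\eps}$ is the Hurwitz class number. With $U_{k-2}$ the Chebyshev polynomial of the second kind, set:
\begin{equation}
\Delta(t,n)=Q^2t^2-4Qn,\qquad U(t,n)=U_{k-2}\left(t\sqrt{Q/4n}\right).
\end{equation}
For $(d,Q)=1$ and $\ell\nmid2Qd$, write $\tau_\ell(d)=\ell^{1-k/2}\Tr(T_\ell W_Q\mid S_k(\Gamma_0(Qd)))$. The Eichler--Selberg trace formula with an Atkin--Lehner involution (see \cite{SZ} or \cite[Theorem 4]{Popa}) gives, uniformly in $Q$:
\begin{equation}
\label{trace}
\tau_\ell(d)=-\frac12\sum_{Qt^2<4\ell}U(t,\ell)H_d(\Delta(t,\ell))+\one_{k=2}(\ell+1)+O\Big(\sum_{c\mid d}(c,d/c)\Big).
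\end{equation}
The error term bounds the hyperbolic contribution. The elliptic classes of trace $Qt$ are counted by $H_{Qd}(\Delta(t,\ell))$, which equals $H_d(\Delta(t,\ell))$; see \eqref{kappaQ} below.

We use two results on character sums. The first is the theorem of \cite{QRH} that \emph{no Dirichlet $L$-function vanishes in the half-plane $\Re s>7/8$}. By Littlewood's argument (compare \cite[Section 5.7]{IK}) it gives $L(s,\chi)^{\pm1}\ll(q|s|)^\eps$ for $\chi$ mod $q$ and $\Re s\ge7/8+\eps$, away from the pole. Perron's formula and the explicit formula then give:
\begin{align}
\label{mobius}
\sum_{n\le y}\mu(n)\chi(n)&\ll q^\eps y^{9/10},\\
\label{charsum}
\sum_{n\le y}\chi(n),\quad\sum_{n\le y}\mu^2(n)\chi(n)&\ll q^\eps y^{9/10}\qquad(\chi\ne\chi_0),\\
\label{primes}
\sum_{p\le y}\chi(p)-\one_{\chi=\chi_0}\int_2^y\frac{du}{\log u}&\ll q^\eps y^{9/10}\qquad(y\ge2).
\end{align}
These three estimates are the only use we make of \cite{QRH}. The second result is the quadratic large sieve of \cite{HB}. If $|a_n|\le1$ and $\chi$ runs over the real primitive characters of conductor at most $Z$, then:
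\begin{equation}
\label{quadsieve}
\sum_\chi\Big|\sum_{n\le y}a_n\chi(n)\Big|^2\ll(Zy)^\eps(Z+y)y.
\end{equation}

\subsection{Results}
Fix a family of Type II. For $p\nmid Q$ we define three constants by the following table.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
\cM&\sigma_p&\sigma_p^+&\sigma_p^-\\\hline
\text{square-free}&\dfrac{p^2+p-1}{p^2-1}&1&\dfrac{2p-1}{(p+1)(p-1)^2}\\
\text{all}&\dfrac{(p+1)(p^2+1)}{p^3}&\dfrac{p^4-p^2-1}{p(p+1)(p-1)^2}&\dfrac{p^4+p^2-1}{p^3(p+1)(p-1)^2}
\end{array}
\]
\begin{definition}
\label{nudef}
For a positive rational $r$ let $\nu(r)=\prod_p\nu(p^{v_p(r)})$, where $\nu(1)=1$ and, for $p\nmid Q$:
\begin{equation}
\nu(p^v)=\begin{cases}
1/\sigma_p&\text{if }v\ge2\text{ is even}\\
-p^{-1/2}/\sigma_p&\text{if }v\ge3\text{ is odd}\\
-p^{-1/2}\sigma_p^+/\sigma_p&\text{if }v=1\\
-p^{-3/2}\sigma_p^-/\sigma_p&\text{if }v=-1\\
p^{3v/2}&\text{if }v\le-2.
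\end{cases}
\end{equation}
For $p\mid Q$ we set $\nu(p^v)=1$ if $v\ge0$ is even, $\nu(p^{-2})=-1/(p-1)$, and $\nu(p^v)=0$ otherwise.
\end{definition}
\begin{definition}
Let $\cK=\Re K-\Im K$, where:
\begin{equation}
\begin{split}
K(z)&=\frac2\pi\int_0^\pi\sin((k-1)\vartheta)\sin\vartheta\;e(z\sin^2\vartheta)\,d\vartheta\\
&=(-i)^{k/2-1}e^{\pi iz}\left(J_{k/2-1}(\pi z)+iJ_{k/2}(\pi z)\right).
\end{split}
\end{equation}
The \emph{murmuration function} of the family is given for $x\ge0$ by:
\begin{equation}
\label{Phi}
\Phi(x)=-\frac{4\pi^2\psi(Q)}{(k-1)(\beta^2-1)Q}\sum_{r\in\Q_{>0}}\nu(r)\,x\int_1^\beta\cK\left(\frac{Q^2rx}{u}\right)du.
\end{equation}
\end{definition}
\begin{lemma}
\label{continuity}
The series \eqref{Phi} converges absolutely to a continuous function of $(x,\beta)\in[0,\infty)\times(1,\infty)$. For each $\beta$, the function $\Phi$ is not identically zero.
\end{lemma}
\begin{proof}
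The Euler product shows that $\sum|\nu(r)|r^{-s}$ converges for $1/2<s<1$, and also that:
\begin{equation}
\label{nusum}
\sum_{r>0}|\nu(r)|\,r^{-3/4}\den(r)^{1/8}<\infty.
\end{equation}
The asymptotic expansion of the Bessel functions gives a constant $c_k$ with:
\begin{equation}
\label{bessel}
K(z)=\overline{K(-z)}=c_k\,e(z)z^{-1/2}+O(z^{-3/2})\qquad(z\ge1).
\end{equation}
Integrating by parts, $\Psi(z)=\int_1^\beta\cK(z/u)\,du\ll(1+z)^{-3/2}$, locally uniformly in $\beta$. The terms of \eqref{Phi} are therefore $O(x^{1/4}|\nu(r)|r^{-3/4})$, which proves the first claim.

For $1/2<\Re s<1$, the Mellin transform of $\Phi(x)/x$ is a non-zero multiple of $Q^{-2s}\sum\nu(r)r^{-s}$ times the Mellin transform of $\Psi$. The series is not identically zero since $\nu(1)=1$. Neither is $\Psi$, whose Taylor coefficients are non-zero multiples of those of $\cK$.
\end{proof}

By \cite{GMartin} we have $\dim S_k^{\new}(\Gamma_0(N))=\frac{k-1}{12}(\psi*\mu*\mu)(N)+O(N^{1/2+\eps})$. Summing this multiplicative function, the number of newforms in the family with level in $[X,\beta X]$ is asymptotic to $\mathfrak{d}X^2$, where:
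\begin{equation}
\label{constants}
\mathfrak d=\frac{(k-1)(\beta^2-1)}{4\pi^2\psi(Q)}\,C_0,\qquad C_0=\frac{\phi(Q)}{Q}\prod_{p\nmid Q}\Big(1-\frac1p\Big)\sigma_p.
\end{equation}
Our first result evaluates the numerator $\cN(\ell)$ on average over any interval.
\begin{theorem}
\label{MainTheorem}
Fix a square-free $Q$, let $\cM$ be the set of all, or of all square-free, positive integers coprime to $Q$, and fix $C>0$. If $2Q<P\le CX$ and $\cI\subseteq[P,2P]$ is an interval, then:
\begin{equation}
\sum_{\ell\in\cI}\cN(\ell)=\mathfrak dX^2\int_{\cI}\Phi\left(\frac yX\right)\frac{dy}{\log y}+O\left(X^{3-1/6000+\eps}\right).
\end{equation}
\end{theorem}
The power saving allows us to pass to the short intervals required by the conjecture.
\begin{theorem}
\label{TypeII}
For the same families, fix $C>0$ and $1-1/20000\le\delta<1$. As $X\to\infty$ we have, uniformly over the primes $2Q<\ell\le CX$:
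\begin{equation}
\widetilde A_\delta(\ell,X)=\Phi(\ell/X)+o(1).
\end{equation}
\end{theorem}
Finally, a simpler argument with the same ingredients covers Type I.
\begin{theorem}
\label{TypeI}
For every family of Type I there is a continuous function on $[0,\infty)\times(1,\infty)$ whose value at $(x,\beta)$ is the limit of $A(\ell,X)$ as $\ell,X\to\infty$ with $\ell/X\to x$.
\end{theorem}

In Martin's Type III the level has a fixed number of prime factors and $M$ may grow. Our argument does not extend to this case, since the cancellation in the newform sieve expressed by \eqref{Wbound} is then absent. We also leave open whether the smoothing in Theorem \ref{TypeII} is necessary.

\section{Local theory}
\label{Structure}
Until Section \ref{varying} the family is of Type II. We always write a negative integer as $\Delta=-\Delta_0f^2$ with $\Delta_0$ square-free.

\subsection{Class numbers as singular series}
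For $\alpha\in\Q$, let $g(\alpha)$ be the mean of $e(\alpha x^2)$ over $x$ mod $\den(\alpha)$, so that $g(\alpha)\ll\den(\alpha)^{-1/2}$. Define:
\begin{equation}
\gamma_c(\Delta)=\sumst_{a\bmod c}g(a/c)\,e(-a\Delta/c).
\end{equation}
Then $\sum_{c\mid n}\gamma_c(\Delta)$ is the number $N_n(\Delta)$ of square roots of $\Delta$ mod $n$. It follows that $\gamma_c(\Delta)$ is multiplicative in $c$, and is unchanged when $\Delta$ is multiplied by the square of a unit mod $c$. For odd $p$ we have $\gamma_p(\Delta)=\left(\frac\Delta p\right)$. By Hensel's lemma $\gamma_{p^j}(\Delta)=0$ for $j>v_p(4\Delta)+1$, and $N_{p^j}(\Delta)\le4(p^j,f^2)^{1/2}$. In particular:
\begin{equation}
\label{gammabound}
\gamma_c(\Delta)\ll c^\eps(c,f^2)^{1/2}.
\end{equation}
Say that $n$ is \emph{$q$-full} if every prime dividing $n$ exactly once divides $q$. For $q,f\le X^{O(1)}$ we have:
\begin{equation}
\label{full}
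\sum_{\substack{n\le X^{O(1)}\\ n\ q\text{-full}}}\frac{(n,f^2)^{1/2}}{n^{1/2}}\ll X^\eps,
\end{equation}
since the Euler factor is at most $2v_p(f)+4$ for $p\mid qf$ and is $1+O(1/p)$ otherwise. We also define the local densities:
\begin{equation}
\label{kappa}
\begin{split}
\kappa_{p,a}(\Delta)&=\frac{\psi(p^a)}{p^a}\sum_{j\ge0}\gamma_{p^j}(\Delta)\frac{(p^j,4p^a)}{p^j}\\
&=\frac{\psi(p^a)}{p^a}\Big(1-\frac1p\Big)\sum_{j\ge0}\frac{N_{p^{a+j+v_p(4)}}(\Delta)}{p^j}.
\end{split}
\end{equation}
These are continuous functions of $\Delta\in\Z_p$. The proof of the next lemma follows Zagier's treatment of level one in \cite{Zagier}.
\begin{lemma}
\label{series}
For $\Delta<0$ we have:
\begin{equation}
H_d(\Delta)=\frac{\pi\sqrt{|\Delta|}}{12}\,\frac{\psi(d)}{d}\sum_{c\ge1}\gamma_c(\Delta)\frac{(c,4d)}{c}=\frac{\pi\sqrt{|\Delta|}}{12}\prod_p\kappa_{p,v_p(d)}(\Delta).
\end{equation}
The part of the sum with $c>Z$ is $O(d^{1+\eps}|\Delta|^\eps Z^{-1/10})$.
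\end{lemma}
\begin{proof}
Write $c=c_1n$ with $n\mid(2d\Delta)^\infty$ and $(c_1,2d\Delta)=1$. Then $\gamma_{c_1}(\Delta)=\mu^2(c_1)\left(\frac{\Delta}{c_1}\right)$, and the character is non-principal. Summing over $c_1$ by \eqref{charsum} and over $n$ by \eqref{gammabound} gives the convergence and the bound for the tail.

Now sum the Eisenstein series $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(d)}\Im(\gamma z)^s$ over the roots of the forms counted by $H_d(\Delta)$, with their weights. Unfolding gives:
\begin{equation}
\sum_{d\mid a}\frac{N_{4a}(\Delta)}2\bigg(\frac{\sqrt{|\Delta|}}{2a}\bigg)^s=\frac{\zeta(s)}2\bigg(\frac{\sqrt{|\Delta|}}{2d}\bigg)^s\sum_c\gamma_c(\Delta)\bigg(\frac{(c,4d)}{c}\bigg)^s.
\end{equation}
The Eisenstein series has residue $3/(\pi\psi(d))$ at $s=1$, which yields the first formula. The last series is a Dirichlet $L$-function times an Euler product converging absolutely at $s=1$, which yields the second.
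\end{proof}

If $p\mid Q$, $t\in\Z_p$ and $n\in\Z_p^\times$, then $p$ divides $\Delta(t,n)$ exactly once when $p$ is odd, and $\Delta(t,n)/4\equiv2,3\pmod4$ when $p=2$. Hence:
\begin{equation}
\label{kappaQ}
\kappa_{p,0}(\Delta(t,n))=\kappa_{p,1}(\Delta(t,n))=m_p,
\end{equation}
where we set $m_p=1-p^{-2}$ for all odd primes and $m_2=3/2$.

Define $H_m^*=\sum_{d\mid m}\mu(m/d)H_d$. This vanishes unless $\Delta\equiv0,1\pmod4$, and in that case \eqref{kappa} gives $\kappa_{p,0}\ge1/2$ and $\kappa_{p,a}\ll(p^a,f^2)^{1/2}$. Thus $H_m^*(\Delta)=H_1(\Delta)h_\Delta(m)$ for the multiplicative function with $h_\Delta(p^a)=(\kappa_{p,a}-\kappa_{p,a-1})/\kappa_{p,0}$, and:
\begin{equation}
\label{hbound}
h_\Delta(m)\ll m^\eps(m,f^2)^{1/2},\qquad h_\Delta(p)=\left(\frac\Delta p\right)\quad(p\nmid2f).
\end{equation}

\subsection{Sieving to newforms}
Let $V(M)=\sqrt M$ if $X\le QM\le\beta X$, and $V(M)=0$ otherwise. Set:
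\begin{equation}
W(m)=\sum_{L\,:\,Lm\in\cM}\mu(L)V(Lm).
\end{equation}
This vanishes unless $m\in\cM$ and $m\le\beta X$. The condition on a square-free $L$ is then either $(L,Q)=1$ or $(L,Qm)=1$, so \eqref{mobius} gives:
\begin{equation}
\label{Wbound}
W(m)\ll X^{1/2+\eps}(X/m)^{9/10}.
\end{equation}
\begin{lemma}
\label{sieve}
For $2Q<\ell\ll X$ we have:
\begin{equation}
\cN(\ell)=-\frac12\sum_{m>1}W(m)\sum_{Qt^2<4\ell}U(t,\ell)H_m^*(\Delta(t,\ell))+O(X^{19/10+\eps}).
\end{equation}
\end{lemma}
\begin{proof}
The operator $T_\ell W_Q$ has trace zero on the forms which are old at some $p\mid Q$, as $W_p$ interchanges the two copies of each such form. By \cite{AL} we therefore have $t_\ell(Q,M)=(\mu*\mu*\tau_\ell)(M)$. The term $\one_{k=2}(\ell+1)$ in \eqref{trace} does not depend on $d$, so it cancels in $(\mu*\tau_\ell)(m)$ for $m>1$. Up to hyperbolic terms, which contribute $O(X^{3/2+\eps})$ to $\cN(\ell)$, the trace $t_\ell(Q,M)$ equals:
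\begin{equation}
\label{sieved}
\mu(M)\tau_\ell(1)-\frac12\sum_{\substack{m\mid M\\m>1}}\mu(M/m)\sum_{Qt^2<4\ell}U(t,\ell)H^*_m(\Delta(t,\ell)).
\end{equation}
By \eqref{hbound}, this expression is $O(X^\eps\ell^{1/2}\sum_t(M,f^2)^{1/2})$ whether or not $\ell\mid M$. Since $\ell^2\nmid\Delta(t,\ell)$, the sum of $(M,f^2)^{1/2}$ over the multiples $M\ll X$ of $\ell$ is $O(X^{1+\eps}/\ell)$. We may thus include these $M$ in $\cN(\ell)$ at a cost of $O(X^{3/2+\eps})$. Lastly $\tau_\ell(1)\ll\sqrt\ell$ by Deligne's bound, so $W(1)\tau_\ell(1)\ll X^{19/10+\eps}$.
\end{proof}

The first term of \eqref{sieved} accounts for the cancellation between the M\"obius term and the class numbers which was predicted in \cite[Section 4]{Variations}. We next show that the singular series of the other terms have mean zero in $t$. By Lemma \ref{series}:
\begin{equation}
\label{bmc}
H_m^*(\Delta)=\frac{\pi\sqrt{|\Delta|}}{12}\sum_cb(m,c)\gamma_c(\Delta),\qquad b(m,c)=\sum_{d\mid m}\mu\Big(\frac md\Big)\frac{\psi(d)}{d}\frac{(c,4d)}{c}.
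\end{equation}
With $c'=c/(c,4)$ we have $(c,4d)/c=(c',d)/c'$, and a check on prime powers gives $|b(m,c)|\le(m,c')^2/(mc')\ll(m,c)^2/(mc)$. Let $\overline\gamma_c(n)$ be the mean of $\gamma_c(\Delta(t,n))$ over $t$ mod $c$.
\begin{lemma}
\label{mean}
Let $\ell\nmid2Q$ and $(m,Q)=1$. Then $\overline\gamma_c(\ell)\ll(c,\ell)/c$. The sum $\sum_cb(m,c)\overline\gamma_c(\ell)$ is $O(1)$ if $m$ is a power of $\ell$, and is zero otherwise.
\end{lemma}
\begin{proof}
The function $\overline\gamma_c(\ell)$ is multiplicative in $c$. For $p\nmid2Q$ we have $\overline\gamma_{p^j}(\ell)=p^{-j}\sum^*_{a}e(a\ell/p^j)$, a normalised Ramanujan sum. For $p\mid Q$ it vanishes when $j\ge7$. If $Q$ is odd, factoring $Q^2t^2-x^2$ shows that the mean of $N_{2^j}(\Delta(t,\ell))$ is $2$ for $j=2$ and $1$ for all other $j$. Hence $\overline\gamma_{2^j}(\ell)=1,0,1,-1$ for $j=0,1,2,3$, and it vanishes for $j\ge4$. This proves the bound.

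These values also show that for $p\nmid Q\ell$ the mean of $\kappa_{p,a}(\Delta(t,\ell))$ over $t\in\Z_p$ is $m_p$, for every $a\ge0$. So the Euler factor of $\sum_cb(m,c)\overline\gamma_c(\ell)$ vanishes at every $p\mid m$ other than $\ell$. The factor at $\ell$ is $O(1)$.
\end{proof}

\subsection{Local Fourier coefficients}
Let $s(\alpha)$ be the mean of $e(\alpha\Delta(t,n))$ over all $t$ and all units $n$ mod $\den(\alpha)$. It is a Gauss sum times a Ramanujan sum, and $s(\alpha)\ll\den(\alpha)^{-3/2+\eps}$. The singular series for the equation $\Delta=\Delta(t,\ell)$ is:
\begin{equation}
\fS(\Delta)=\sum_{q\ge1}\ \sumst_{a\bmod q}s(a/q)e(-a\Delta/q)=\prod_p\fS_p(\Delta).
\end{equation}
Here $\fS_p$ is the probability density of $\Delta(t,n)$ for $(t,n)\in\Z_p\times\Z_p^\times$. The $q$-th term is multiplicative, equals $\mu(q)\left(\frac\Delta q\right)/\phi(q)$ for $(q,2Q)=1$, and vanishes if $q$ is divisible by a fifth power. Writing $q/\phi(q)=\sum_{d\mid q}\mu^2(d)/\phi(d)$ and using \eqref{mobius}, we see that the partial sum $\fS_E$ over $q\le E$ satisfies:
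\begin{equation}
\label{Stail}
\fS(\Delta)-\fS_E(\Delta)\ll|\Delta|^\eps E^{-1/10}\qquad(\Delta<0).
\end{equation}

Let $e_p(x)=e(\{x\}_p)$, where $\{x\}_p$ is the $p$-adic fractional part, and let $g_p(\alpha)=\int_{\Z_p}e_p(\alpha x^2)\,dx$. Put $\varrho(j)=1$, $-1/(p-1)$ or $0$ according as $j\le0$, $j=1$ or $j\ge2$. With $j=-v_p(4\alpha)$, define:
\begin{equation}
\label{Ipa}
I_{p,a}(\alpha)=\begin{cases}
\min(1,p^{a-j})\dfrac{p(p-2)g_p(\alpha)+g_p(p^2\alpha)}{(p-1)^2}&\text{if }p\nmid Q,\ a\ge1\\[2ex]
\dfrac{I_{p,1}(\alpha)+p\varrho(j)g_p(\alpha)}{p+1}&\text{if }p\nmid Q,\ a=0\\[2ex]
\varrho(j-1)g_p(p^2\alpha)&\text{if }p\mid Q,\ a=0.
\end{cases}
\end{equation}
Set $I^*_{p,a}=I_{p,a}-I_{p,a-1}$ and $I^{\new}_{p,a}=I^*_{p,a}-I^*_{p,a-1}$, where terms with a negative index are zero. For $(m,Q)=1$ let $I^*_m=\prod_pI^*_{p,v_p(m)}$, and define $I_m^{\new}$ likewise. These are functions on $\Q/\Z$, and $I_M^{\new}=\sum_{m\mid M}\mu(M/m)I^*_m$.

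Suppose that $p^i$ exactly divides $\den(\alpha)$. For odd $p$ and $i\ge2$ we have $g_p(p^2\alpha)=pg_p(\alpha)$, and the same holds for $p=2$ and $i\ge4$. We can therefore read off from \eqref{Ipa} that:
\begin{equation}
\label{Ibounds}
\begin{aligned}
I^*_{p,a}(\alpha)&=0\quad(i<a),&\qquad I^*_{p,a}(\alpha)&\ll p^{a-3i/2}\quad(i\ge a),\\
I_{p,0}(\alpha)&=1\quad(i=0),& I_{p,0}(\alpha)&\ll p^{-5/2}\quad(i=1).
\end{aligned}
\end{equation}
Bounding by an Euler product, we get for $m\ll X$:
\begin{equation}
\label{Isum}
\sum_{c\le X^{O(1)}}c\max_{\den(\alpha)=c}|I_m^*(\alpha)|\ll X^\eps\sqrt m.
\end{equation}
The next lemma interprets local densities as counts of matrices, in the manner of Gekeler \cite{Gekeler}.
\begin{lemma}
\label{fourier}
For $\Delta<0$ and $(m,Q)=1$ we have:
\begin{equation}
H_m^*(\Delta)\fS(\Delta)=\frac{\sqrt{|\Delta|}}{\pi}\sum_{c\ge1}\Big(\ \sumst_{h\bmod c}I^*_m(h/c)e(-h\Delta/c)\Big).
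\end{equation}
There is an absolute constant $B\ge1$ such that, for $m,|\Delta|\ll X$, the absolute values of the bracketed terms with $c>X^B$ sum to $O(X^{-10})$.
\end{lemma}
\begin{proof}
We first show that $\int_{\Z_p}\kappa_{p,a}(\Delta)\fS_p(\Delta)e_p(\alpha\Delta)\,d\Delta=m_pI_{p,a}(\alpha)$. For $p\mid Q$ and $a=0$ this follows from \eqref{kappaQ}, so let $p\nmid Q$.

Comparing Fourier coefficients, $\kappa_{p,a}$ is proportional to the density of $x^2+4p^ayz$ for $x,y,z\in\Z_p$. Also $\fS_p(\Delta)$ is proportional to the measure of the set of $t\in\Z_p$ with $t^2-\Delta\in4\Z_p^\times$. By means of the matrix:
\begin{equation}
\begin{pmatrix}(t+x)/2&y\\p^az&(t-x)/2\end{pmatrix},
\end{equation}
we see that $\kappa_{p,a}\fS_p$ is proportional to the density of $\mathrm{tr}^2-4\det$ on the group of matrices in $\mathrm{GL}_2(\Z_p)$ with lower left entry divisible by $p^a$. Its total mass is $m_p$, by the calculation in the proof of Lemma \ref{mean}.

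For $a\ge1$ the four entries are independent. The off-diagonal entries contribute the factor $\min(1,p^{a-j})$. The difference of the two diagonal units is distributed as $p(p-2)/(p-1)^2$ times the uniform probability measure on $\Z_p$, plus $1/(p-1)^2$ times that on $p\Z_p$. This gives the first line of \eqref{Ipa}. For $a=0$, the lower left entry is divisible by $p$ with probability $1/(p+1)$. If it is a unit, the trace and determinant are uniformly distributed on $\Z_p\times\Z_p^\times$. This gives the second line.

The Fourier series of a continuous function on $\Z_p$ converges to it when grouped by denominator. For $p\nmid2Q$ and $i\ge2$, the group with denominator $p^i$ is a multiple of $\gamma_{p^i}(\Delta)$, and the same is true for $p\mid2Q$ and $i\ge5$. So the non-zero terms of the lemma have $c=c_1n$, where $n\le X^{O(1)}$ and $c_1$ is square-free and coprime to $2Qm\Delta$. By \eqref{Ibounds} they are $O(X^{O(1)}c_1^{-3/2+\eps})$. This proves the tail bound and allows us to multiply out the local series. The formula now follows from Lemma \ref{series}, since $\prod_pm_p=12/\pi^2$.
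\end{proof}

\subsection{Averaging over the level}
For $r\in\Q^\times$ let $\mathfrak a(r)$ be the product, over the prime powers $p^w$ exactly dividing $\den(r)$, of $p^{-2}$ if $w=1$ and of $p^{-3w/2}$ if $w\ge2$.
\begin{lemma}
\label{levelsum}
If $y\ll X$, and the numerator and denominator of $r\in\Q^\times$ are of size at most $X^{O(1)}$, then:
\begin{equation}
\sum_{\substack{M\le y\\M\in\cM}}\sqrt M\,I_M^{\new}\Big(\frac r{4M}\Big)=\frac{e(\sgn(r)/8)}{\sqrt2}\,C_0\,\nu(|r|)\,y+O\left(\mathfrak a(r)X^{9/10+\eps}\right).
\end{equation}
\end{lemma}
\begin{proof}
For $\alpha\in\Q_p^\times$ let $\epsilon_p(\alpha)=g_p(p^{-2n}\alpha)/|g_p(p^{-2n}\alpha)|$ with $n$ large. This depends only on the square class of $\alpha$. Every rational square class contains some $\pm1/c$ with $4\mid c$, and $g(\pm1/c)=(1\pm i)/\sqrt c$ by Gauss. Hence $\prod_p\epsilon_p(\alpha)=e(\sgn(\alpha)/8)$ for $\alpha\in\Q^\times$, and:
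\begin{equation}
I^{\new}_M(\alpha)=e(\sgn(\alpha)/8)\prod_p I^{\new}_{p,v_p(M)}(\alpha)\overline{\epsilon_p(\alpha)}.
\end{equation}
For a given $v_p(\alpha)$, the factor at $p$ is a function of the unit part of $\alpha$ modulo squares. We expand it in the real characters $\chi_p$ of $\Z_p^\times$. Multiplying out gives a sum over the real primitive Dirichlet characters $\chi=\prod\chi_p$.

Take $\alpha=r/4M$. The function $M\mapsto\prod_p\chi_p(Mp^{-v_p(M)})$ is completely multiplicative, takes the values $\pm1$, and agrees with $\chi$ at primes not dividing the conductor. The part of our summand belonging to $\chi$ is therefore $\pm e(\sgn(r)/8)\prod_p\lambda_p(v_p(M))$, with a sign independent of $M$. Here $\lambda_p(a)$ is $\pm p^{a/2}$ times the coefficient of $\chi_p$ in $I^{\new}_{p,a}\overline{\epsilon_p}$ at the valuation $v_p(r/4)-a$, and is zero if $p^a\notin\cM$. All signs are $+$ when $\chi$ is trivial.

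We first find the coefficients of the trivial character. Let $G(j)=p^{-j/2}$ for $j\ge0$ and $G(j)=\one_{2\mid j}$ for $j\le0$. By the evaluation of quadratic Gauss sums, the mean of $g_p(\alpha)\overline{\epsilon_p(\alpha)}$ over $v_p(4\alpha)=-j$ is $|2|_p^{1/2}G(j)$, for every $p$ including $2$. So the mean of $I_{p,a}\overline{\epsilon_p}$ is $|2|_p^{1/2}G_a(j)$, where $G_a(j)$ is obtained from \eqref{Ipa} by replacing $g_p(\alpha)$ with $G(j)$ and $g_p(p^2\alpha)$ with $G(j-2)$. For $p\nmid Q$ the values are as follows.
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
&j\le0&j=1&j\ge2\\\hline
a=0&\one_{2\mid j}&\dfrac{-p^{1/2}}{(p+1)(p-1)^2}&\dfrac{p^{2-3j/2}}{p^2-1}\\
a\ge1&\one_{2\mid j}&\dfrac{p^{1/2}(p-2)}{(p-1)^2}&\min(1,p^{a-j})\dfrac{p^{1-j/2}}{p-1}
\end{array}
\]
From this table, \eqref{Ipa} and \eqref{Ibounds} we obtain the following.
\begin{itemize}
\item If $p\nmid2Qr$ and $\chi_p=1$, then $\lambda_p(0)=1$, $\lambda_p(1)=\chi(p)p^2/(p^2-1)$, and $\lambda_p(a)\ll1$ for all $a$.
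\item If $p\nmid2Qr$ and $\chi_p\ne1$, then only the term $g_p(p^2\alpha)$ with $a=1$ contributes. Thus $\lambda_p(1)\ll p^{-3/2}$, and $\lambda_p(a)=0$ for $a\ne1$.
\item For every $p$ we have $\lambda_p(0)\ll1$ and $\lambda_p(a)\ll p^{1/2}$. If $v_p(r)=-w<0$ then $\lambda_p(a)\ll p^{-3w/2}$, and $\lambda_p(0)\ll p^{-5/2}$ when $w=1$.
\end{itemize}
Here $p\nmid r$ means $v_p(r)=0$. Write $\prod_p\lambda_p(v_p(M))=(\chi*z_\chi)(M)$, and let $q_\chi$ be the conductor. Taking Euler products, the three statements give:
\begin{equation}
\sum_\chi q_\chi^\eps\sum_n|z_\chi(n)|n^{-9/10}\ll X^\eps\mathfrak a(r).
\end{equation}
By \eqref{charsum}, the non-trivial characters contribute only to the error term. The trivial character gives the same error together with the main term:
\begin{equation}
\frac{e(\sgn(r)/8)}{\sqrt2}\,y\prod_p\Big(1-\frac1p\Big)\Sigma_p(v_p(r)),
\end{equation}
where:
\begin{equation}
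\Sigma_p(v)=\sum_{a\,:\,p^a\in\cM}p^{-a/2}(G_a-2G_{a-1}+G_{a-2})(a-v).
\end{equation}
For $p\mid Q$ we have $\Sigma_p(v)=\varrho(-v-1)G(-v-2)=\nu(p^v)$. For $p\nmid Q$, the terms with $a\le1$ sum to:
\begin{equation}
\begin{cases}
\one_{2\mid v}-p^{-1/2}\one_{2\nmid v}&\text{if }v\ge1\\
-p^{-3/2}(2p-1)/((p+1)(p-1)^2)&\text{if }v=-1\\
p^{3v/2}(p^2+p-1)/(p^2-1)&\text{if }v=0\text{ or }v\le-2.
\end{cases}
\end{equation}
The terms with $a\ge2$, when present, sum to:
\begin{equation}
\begin{cases}
0&\text{if }v\ge2\\
-p^{-1/2}(p^2-p-1)/((p+1)(p-1)^2)-p^{-3/2}/(p-1)&\text{if }v=1\\
p^{3v/2}(p^3-p-1)/(p^3(p^2-1))&\text{if }v\le0.
\end{cases}
\end{equation}
For both choices of $\cM$ this gives $\Sigma_p(v)=\sigma_p\nu(p^v)$, as in Definition \ref{nudef}.
\end{proof}

\section{Deriving the murmuration formula}
\label{Deriving}
We split the sum in Lemma \ref{sieve} according to the size of $m$. Throughout, $2Q<P\ll X$. For a finitely supported function $F$ on $\Z$ we write $\widetilde F(\alpha)=\sum_\Delta F(\Delta)e(\alpha\Delta)$, and we set:
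\begin{equation}
\theta(\alpha)=\sum_{|t|\le3\sqrt P}e(\alpha Q^2t^2).
\end{equation}
Since $U_{k-2}$ is an even polynomial, there are constants $u_i$ such that, whenever $\Delta=\Delta(t,n)<0$:
\begin{equation}
\label{Upoly}
U(t,n)=\sum_{0\le i<k/2}u_i\Big(\frac{|\Delta|}{4Qn}\Big)^i.
\end{equation}

\subsection{Terms with small $m$}
Let $\omega(t,n)=U(t,n)(1-Qt^2/4n)^{1/2}$ if $Qt^2<4n$, and $\omega(t,n)=0$ otherwise.
\begin{lemma}
\label{key}
Let $1/2\le R\le X^{O(1)}$ and $|b_c|\le1$. Then:
\begin{equation}
\begin{split}
\sum_{P\le n\le2P}\bigg|\sum_{R<c\le2R}b_c\Big(&\sum_t\omega(t,n)\gamma_c(\Delta(t,n))\\
&-\one_{R\le\sqrt P}\,\overline\gamma_c(n)\int\omega(t,n)\,dt\Big)\bigg|^2\ll X^\eps PR^2.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
First, assume that $R\le\sqrt P$. For $u\ge0$ set:
\begin{equation}
F(u,n)=\sum_cb_c\Big(\sum_{|t|\le u}\gamma_c(\Delta(t,n))-2u\overline\gamma_c(n)\Big).
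\end{equation}
This is a linear combination of the $e(4aQn/c)$ over reduced fractions $a/c$. The coefficient is:
\begin{equation}
b_c\,g(a/c)\Big(\sum_{|t|\le u}e(-aQ^2t^2/c)-2u\,g(-aQ^2/c)\Big)\ll\log2c,
\end{equation}
by completion of the Gauss sum. The additive large sieve \cite[Theorem 7.7]{IK} gives $\sum_n|F(u,n)|^2\ll X^\eps PR^2$ for every $u$.

With $T=2\sqrt{n/Q}$, the quantity inside the absolute value in the lemma equals $-\int_0^T\partial_u\omega(u,n)F(u,n)\,du$, and $\partial_u\omega\ll T^{-1/2}(T-u)^{-1/2}$. Since $F\ll X^2$, the range $T-u\le X^{-4}$ contributes $O(1)$. By Cauchy's inequality, the square of the rest is $O(X^\eps P^{-1/2}\int_0^{3\sqrt P}|F(u,n)|^2du)$. Summing over $n$ settles this case.

Now, assume that $R>\sqrt P$, and put $S(\Delta)=\sum_cb_c\gamma_c(\Delta)$. We use \eqref{Upoly} and a smooth dyadic partition of the range of $\Delta$. Let $1/2\le D\ll P$, and let $\eta$ be supported on $D\le-\Delta\le4D$ with $\eta^{(j)}\ll_jD^{-j}$. The weight $\omega$ supplies a factor $O((D/P)^{1/2})$ on this range, and the sum over $t$ is a convolution evaluated at $4Qn$. By Parseval's identity it is enough to prove:
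\begin{equation}
\label{target}
\int_0^1|\widetilde{\eta S}(\alpha)\theta(\alpha)|^2\,d\alpha\ll X^\eps P^2R^2/D.
\end{equation}
Write $c=c_1c_2$ with $c_2$ being $2$-full and $c_1$ odd, square-free and coprime to $c_2$. Then $\gamma_c(\Delta)=\gamma_{c_2}(\Delta)\left(\frac{-\Delta_0}{c_1}\right)\one_{(c_1,f)=1}$. Fix $f$. We apply \eqref{quadsieve} to the sum over $c_1$, and sum over $c_2$ using Minkowski's inequality, \eqref{gammabound} and \eqref{full}. This gives:
\begin{equation}
\label{fixedf}
\sum_{\Delta_0\le4D/f^2}|S(-\Delta_0f^2)|^2\ll X^\eps(D/f^2+R)R.
\end{equation}
Write $\eta S=S_1+S_2$, where $S_1$ is supported on $f^2\le D/R$ and $S_2$ on $f^2>D/R$. Summing \eqref{fixedf} over $f$, with Cauchy's inequality for the last bound, we get:
\begin{equation}
\|S_1\|_2^2\ll X^\eps DR,\qquad\|S_2\|_2^2\ll X^\eps D^{1/2}R^2,\qquad\|S_2\|_1\ll X^\eps D^{1/2}R.
\end{equation}
A non-zero integer of size $O(X)$ is a difference of two squares in $O(X^\eps)$ ways, so:
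\begin{equation}
\int_0^1|\widetilde S_2\theta|^2\ll P^{1/2}\|S_2\|_2^2+X^\eps\|S_2\|_1^2\ll X^\eps PR^2.
\end{equation}
If $D<R$ then $S_1=0$ and \eqref{target} follows. Otherwise, let $\mathfrak M$ be the set of $\alpha$ within $X^\eps/D$ of a reduced fraction with denominator in $(R,2R]$. By Poisson summation $\widetilde{\eta S}\ll X^{-10}$ outside $\mathfrak M$. On $\mathfrak M$, completion and partial summation give:
\begin{equation}
\theta(\alpha)\ll X^\eps\frac PD\Big(\sqrt{P/R}+\sqrt R\Big)\ll X^\eps\frac PD\sqrt R.
\end{equation}
Hence $\int_{\mathfrak M}|\widetilde S_1\theta|^2\ll X^\eps P^2R^2/D$, and \eqref{target} follows again.
\end{proof}

\begin{lemma}
\label{small}
For $1\le Y\le\beta X$ we have:
\begin{equation}
\begin{split}
\sum_{P\le\ell\le2P}\Big|\sum_{1<m\le Y}W(m)&\sum_{Qt^2<4\ell}U(t,\ell)H_m^*(\Delta(t,\ell))\Big|^2\\
&\ll X^{3+\eps}\left(P^2(Y/X)^{1/5}+P\right).
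\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{bmc}, the inner expression equals $\frac\pi6\sqrt{Q\ell}\sum_cB_c\sum_t\omega(t,\ell)\gamma_c(\Delta(t,\ell))$, where $B_c=\sum_{1<m\le Y}W(m)b(m,c)$. By \eqref{Wbound}:
\begin{equation}
B_c\ll\frac{X^{7/5+\eps}}{c}\sum_{\substack{d\mid c\\d\le Y}}d^2\sum_{d\mid m}m^{-19/10}\ll\frac{X^{3/2+\eps}(Y/X)^{1/10}}{c^{1-\eps}}.
\end{equation}
Lemma \ref{series} lets us truncate at $c\asymp X^{50}$, and we apply Lemma \ref{key} to each dyadic range. This gives the stated bound, apart from the subtracted mean values.

These amount to $O(\ell\,|\sum_{c\le c_0}B_c\overline\gamma_c(\ell)|)$ with $c_0\asymp\sqrt P$. By Lemma \ref{mean}, extending the sum to all $c$ changes this by $O(P^{1/2}X^{3/2+\eps}(Y/X)^{1/10})$. By the same lemma and the trivial bound $W(m)\ll X^{3/2}/m$, the complete sum contributes $O(\ell\sum_{a\ge1}|W(\ell^a)|)=O(X^{3/2})$. Both are acceptable.
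\end{proof}

\subsection{Terms with large $m$}
From now on $Y=X^{599/600}$, and for $\Delta<0$ we set $\Gamma(\Delta)=\sum_{m>Y}W(m)H_m^*(\Delta)$.
\begin{lemma}
\label{large}
We have $\sum_{0<-\Delta\ll X}|\Gamma(\Delta)|^2\ll X^{4+1/600+\eps}$.
\end{lemma}
\begin{proof}
We may assume that $\Delta\equiv0,1\pmod4$. Then:
\begin{equation}
\Gamma(\Delta)=H_1(\Delta)\sum_{\substack{L\ll X/Y\\L\in\cM}}\mu(L)\sum_{m>Y}V(Lm)h_\Delta(m)\one_{Lm\in\cM}.
\end{equation}
Let $\chi$ be the primitive character of $\Q(\sqrt{-\Delta_0})$. The function $m\mapsto h_\Delta(m)\one_{Lm\in\cM}$ is multiplicative. By \eqref{hbound} it equals $\chi*z$, where $z$ is supported on $2QLf$-full integers and $z(n)\ll n^\eps(n,f^2)^{1/2}$. Hence:
\begin{equation}
\Gamma(\Delta)\ll X^{1/2+\eps}\sum_L\ \sum_{n\ 2QLf\text{-full}}(n,f^2)^{1/2}\Big|\sum_{m>Y/n}V(Lnm)\chi(m)\Big|.
\end{equation}
We have Jutila's estimate \cite{Jutila} in the form $\sum_{\Delta_0\le Z}|\sum_{m\le y}\chi(m)|^2\ll(Zy)^{1+\eps}$. It follows from \eqref{quadsieve} if $y\le Z$, and from the P\'olya--Vinogradov inequality otherwise. For fixed $f$, partial summation shows that the last sum over $m$ has $\ell^2$-norm $O(X^{3/2+\eps}f^{-1}(Ln)^{-1/2})$ in the variable $\Delta_0\ll X/f^2$. By Minkowski's inequality and \eqref{full}, the corresponding norm of $\Gamma$ is $O(X^{2+\eps}(X/Y)^{1/2}/f)$. It remains to square and sum over $f$.
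\end{proof}

We now sum over the primes in an interval $\cI\subseteq[P,2P]$, following the treatment of a prime plus a square by Davenport and Heilbronn \cite{DH}. For $0\le i<k/2$ let $\varpi_i(y)=(P/y)^i\one_{\cI}(y)$, and define:
\begin{equation}
\cR_i(\Delta)=\sum_{\substack{\ell,\ |t|\le3\sqrt P\\\Delta(t,\ell)=\Delta}}\varpi_i(\ell),\qquad
\rho_i(\Delta)=\frac1{4Q}\int_{|t|\le3\sqrt P}\frac{\varpi_i}{\log}\Big(\frac{Q^2t^2-\Delta}{4Q}\Big)\,dt.
\end{equation}
\begin{lemma}
\label{circle}
We have $\sum_{\Delta<0}|\cR_i(\Delta)-\fS(\Delta)\rho_i(\Delta)|^2\ll X^{2-1/300+\eps}$.
\end{lemma}
\begin{proof}
We drop the index $i$ and put $E=X^{1/60}$. The function $\rho$ is supported on $|\Delta|\ll X$, and its supremum and total variation are $O(X^{1/2})$. Thus $\|\rho\|_2\ll X$, and by \eqref{Stail} we may replace $\fS$ with $\fS_E$. We then extend the sum to all integers $\Delta$. With $\Pi(\alpha)=\sum_\ell\varpi(\ell)e(-4Q\alpha\ell)$, it suffices to show that:
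\begin{equation}
\label{arcs}
\theta(\alpha)\Pi(\alpha)-\sum_{q\le E}\ \sumst_{a\bmod q}s(a/q)\widetilde\rho(\alpha-a/q)
\end{equation}
has $L^2$-norm $O(X^{1+\eps}E^{-1/2})$ on $\mathbb R/\Z$. We take as major arcs the disjoint intervals $|\alpha-a/q|\le E^2/X$ with $q\le E$.

We have $\widetilde\rho(z)\ll X^{1/2}/|z|$ for $|z|\le1/2$. So $\widetilde\rho(\alpha-a/q)$ has norm $O(X/E)$ outside its own arc, while $\sum_{q,a}|s(a/q)|\ll E^{1/2+\eps}$. These parts are acceptable.

On the minor arcs, Dirichlet's theorem gives an approximation with denominator between $E$ and $X/E^2$. Weyl's inequality then gives $\theta\ll X^{1/2+\eps}E^{-1/2}$, and $\|\Pi\|_2\ll X^{1/2}$.

On a major arc, with $\alpha=a/q+z$, we split $t$ and $\ell$ into classes mod $q$. By \eqref{primes} and partial summation:
\begin{equation}
\theta(\alpha)\Pi(\alpha)=s(a/q)\int\rho(\Delta)e(z\Delta)\,d\Delta+O(E^3X^{7/5+\eps}).
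\end{equation}
The integral is $\widetilde\rho(z)+O(E^2X^{1/2})$. The major arcs have measure $O(E^4/X)$, so the errors have norm $O(E^5X^{9/10+\eps})=O(X^{1+\eps}/E)$.
\end{proof}

Define $w(\Delta)=\pi^{-1}\sqrt{|\Delta|}\sum_iu_i(|\Delta|/4QP)^i\rho_i(\Delta)$ for real $\Delta<0$, and $w(\Delta)=0$ otherwise. By \eqref{Upoly}, Lemmas \ref{large} and \ref{circle} and Cauchy's inequality:
\begin{equation}
\sum_{\ell\in\cI}\ \sum_{Qt^2<4\ell}U(t,\ell)\Gamma(\Delta(t,\ell))=\mathcal S+O(X^{3-1/1200+\eps}),
\end{equation}
where:
\begin{equation}
\mathcal S=\sum_{\Delta<0}\frac{\pi\,\Gamma(\Delta)\fS(\Delta)}{\sqrt{|\Delta|}}\,w(\Delta).
\end{equation}
Combining this with Lemmas \ref{sieve} and \ref{small}, we arrive at:
\begin{equation}
\label{reduction}
\sum_{\ell\in\cI}\cN(\ell)=-\frac12\mathcal S+O(X^{3-1/6000+\eps}).
\end{equation}

\subsection{The main term}
The function $w$ is continuous and compactly supported. Substituting $\Delta=\Delta(t,y)$ and $t=2\sqrt{y/Q}\cos\vartheta$ gives:
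\begin{equation}
\label{what}
\widehat w(\alpha)=\int w(\Delta)e(-\alpha\Delta)\,d\Delta=2\int_{\cI}K(4Q\alpha y)\frac{y\,dy}{\log y}.
\end{equation}
By \eqref{bessel} and an integration by parts:
\begin{equation}
\label{wbound}
\widehat w(\alpha)\ll P^2(1+P|\alpha|)^{-3/2}\ll X^2(1+X|\alpha|)^{-3/2}.
\end{equation}
In particular, Poisson summation applies to $w$. Let $\Omega_M$ be the set of $\alpha\in\Q^\times$ with $\den(4M\alpha)\le X^B$. This is a condition on $\den(\alpha)$ alone. It holds if $\den(\alpha)\le X^B$, and for $M\ll X$ it implies $\den(\alpha)\ll X^{B+1}$. We insert Lemma \ref{fourier} into $\mathcal S$ and sum over $\Delta$. Since $I_m^*(0)=0$ for $m>1$, we get:
\begin{equation}
\label{poisson}
\mathcal S=\sum_{\substack{Lm\in\cM\\m>Y}}\mu(L)V(Lm)\sum_{\alpha\in\Omega_{Lm}}I_m^*(\alpha)\widehat w(\alpha)+O(1).
\end{equation}
For $Z\ge0$, the sum of $|\widehat w(h/c)|$ over the integers $h$ with $|h|/c>Z/X$ is $O(cX(1+Z)^{-1/2})$, by comparing \eqref{wbound} with an integral. With \eqref{Isum} this gives:
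\begin{equation}
\label{absolute}
\sum_{\substack{\alpha\in\Omega_{Lm}\\|\alpha|>Z/X}}|I_m^*(\alpha)\widehat w(\alpha)|\ll X^{1+\eps}\sqrt m\,(1+Z)^{-1/2}.
\end{equation}
The case $Z=0$ shows that the terms with $m\le Y$ can be added to \eqref{poisson} at a cost of $O(X^{5/2+\eps}Y^{1/2})=O(X^{3-1/1200+\eps})$.

Now write $M=Lm$ and $\alpha=r/4M$, and fix $Z=X^{1/100}$. By \eqref{absolute}, the terms with $|r|>Z$ contribute $O(X^{3+\eps}Z^{-1/2})$. Therefore:
\begin{equation}
\mathcal S=\sum_{\substack{0<|r|\le Z\\\den(r)\le X^B}}\ \sum_{M\in\cM}V(M)I^{\new}_M\Big(\frac r{4M}\Big)\widehat w\Big(\frac r{4M}\Big)+O(X^{3-1/1200+\eps}).
\end{equation}
By \eqref{what}, the supremum and total variation of $\widehat w(r/4M)$ on $X\le QM\le\beta X$ are $O(X^2Z)$. We apply Lemma \ref{levelsum} and partial summation. The sum of $\mathfrak a(r)$ over our range of $r$ is $O(Z\sum_{n\le X^B}n\,\mathfrak a(1/n))=O(ZX^\eps)$, so the total error is $O(X^{29/10+\eps}Z^2)$. In the main terms, \eqref{nusum} and \eqref{wbound} let us extend the sum to all $r\in\Q^\times$ at a cost of $O(X^3Z^{-3/4})$.

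Finally we pair $r$ with $-r$, using $\sqrt2\,\Re(e(1/8)K)=\cK$, and substitute $M=uX/Q$. This gives:
\begin{equation}
\mathcal S=\frac{2C_0X}{Q}\int_{\cI}\ \sum_{r>0}\nu(r)\int_1^\beta\cK\Big(\frac{Q^2ry}{uX}\Big)du\ \frac{y\,dy}{\log y}+O(X^{3-1/1200+\eps}).
\end{equation}
By \eqref{Phi} and \eqref{constants}, the main term is $-2\mathfrak dX^2\int_{\cI}\Phi(y/X)\,dy/\log y$. In view of \eqref{reduction}, Theorem \ref{MainTheorem} is proved.

\subsection{Short intervals}
We now prove Theorem \ref{TypeII}. Let $P$ be a prime with $2Q<P\le CX$, let $\cI=[P,P+P^\delta)$, and put $\xi=1-\delta\le1/20000$. By \eqref{primes}, the number of primes in $\cI$ is $\int_{\cI}dy/\log y+O(P^{9/10})$. As $P$ itself lies in $\cI$, this number is always $\gg P^\delta/\log P$. We also have $\cD(\ell)\gg X^2$ uniformly in $\ell>2Q$. Lemma \ref{sieve}, Lemma \ref{small} with $Y=\beta X$ and Cauchy's inequality show that the mean of $|A(\ell,X)|$ over $\ell\in\cI$ is:
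\begin{equation}
\label{crude}
\ll X^{\xi/2+\eps}\left((P/X)^{1/2}+X^{-1/10}\right).
\end{equation}
If $P\le X^{1-2\xi}$ this is $o(1)$, and so is $\Phi(P/X)$ by Lemma \ref{continuity}.

Suppose instead that $P>X^{1-2\xi}$. Let $\cD\sim\mathfrak dX^2$ be the number of newforms in the family with level in $[X,\beta X]$. Then $\cD(\ell)=\cD(1+O(1/P))$ for $\ell\in\cI$, so by \eqref{crude} we may replace $\cD(\ell)$ with $\cD$. The interval $\cI$ contains $\gg X^{1-3\xi}$ primes, and $3\xi<1/6000$. The error in Theorem \ref{MainTheorem} is therefore negligible, and the result follows from the uniform continuity of $\Phi$ on $[0,2C]$.

\subsection{Families with varying $Q$}
\label{varying}
It remains to prove Theorem \ref{TypeI}. Here $M$ is fixed, $Q\asymp X$ varies, and $\ell\to\infty$ with $\ell\ll X$. The identity $t_\ell(Q,M)=(\mu*\mu*\tau_\ell)(M)$, the trace formula \eqref{trace} and Lemma \ref{series} give, for any fixed $\xi>0$:
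\begin{equation}
\label{typeone}
\frac{t_\ell(Q,M)}{X}=\sum_tF_t\Big(\frac QX,\frac\ell X\Big)\sum_{c\le X^\xi}b_c\,\gamma_c(Q^2t^2-4Q\ell)+\one_{k=2}\,\mu(M)\frac\ell X+o(1).
\end{equation}
The coefficients $b_c\ll1/c$ depend only on $M$ and $c$. The function $F_t(u,x)$ equals $U_{k-2}(t\sqrt{u/4x})(4ux-u^2t^2)^{1/2}$ if $ut^2<4x$, and is zero otherwise. It is continuous and of uniformly bounded variation in $u$, and only boundedly many $t$ occur.

Let $\gamma_c^\circ(Q)$ be the mean of $\gamma_c(a^2Q^2t^2-4aQ\ell)$ over the units $a$ mod $c$. As a function of $Q$ it depends only on $(Q,c)$. We claim that, on average over the family, $\gamma_c$ may be replaced with $\gamma_c^\circ$ in \eqref{typeone} if $\xi$ is small enough.

To see this, fix $d=(Q,c)$ and expand in Dirichlet characters mod $c$ of $Q/d$, which is coprime to $c$. The principal character gives $\gamma_c^\circ(Q)$. For the family of square-free $Q$, the sum of any other character over an interval is $O(X^{9/10+\eps})$, by \eqref{charsum} with modulus $cM\ell$. If $Q$ has exactly $r$ prime factors, we take $\xi<1/r$ and apply \eqref{primes} to the largest one, obtaining $O(X^{1-1/(10r)+\eps})$. The sums over $c$, $d$ and the characters cost a factor $X^{O(\xi)}$, and the family has $\gg X/\log X$ levels in our range. This proves the claim.

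The function $\gamma_c^\circ(Q)$ is multiplicative in $c$, and we bound it on prime powers.
\begin{itemize}
\item Let $p\nmid2Q\ell$. Then $\gamma_p^\circ\ll1/p$, being a complete sum of Legendre symbols divided by $p-1$. For $j\ge2$, the function $\gamma_{p^j}$ is supported on $p\Z_p$ and has mean zero there. The roots mod $p$ of $a^2Q^2t^2-4aQ\ell$ are simple, so $\gamma^\circ_{p^j}=0$.
\item If $p\mid Q\ell$ is odd, then $p^2$ does not divide $a^2Q^2t^2-4aQ\ell$. So $|\gamma^\circ_{p^j}|\le1$ for $j\le2$, and $\gamma^\circ_{p^j}=0$ for $j\ge3$. Also $\gamma_p^\circ=0$ if $p\mid Q$.
\item For $p=2$ we have $\gamma^\circ_{2^j}\ll2^{j/2}$.
\end{itemize}
Hence $\sum_c|\gamma^\circ_c(Q)|c^{-3/4}\ll1$ uniformly, and we may pass to the limit one $c$ at a time.

For fixed $c$ and large $\ell$, the substitution $a\mapsto\ell a$ multiplies the argument of $\gamma_c$ at $\ell=1$ by $\ell^2$. So $\gamma_c^\circ(Q)$ does not depend on $\ell$. The members of the family with $\ell\mid Q$ have relative density tending to zero. Those with a given value of $(Q,c)$ have a limiting relative density and are asymptotically uniformly distributed in $[X/M,\beta X/M]$. This follows from the count of square-free integers in progressions, or from Landau's theorem on integers with $r$ prime factors. In the same way, the mean of $\dim S_k^{\new}(\Gamma_0(QM))$ is asymptotic to a positive constant times $(\beta+1)X$.

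We conclude that there are constants $C_t$ and $C'$, depending only on $k$ and the family, such that:
\begin{equation}
A(\ell,X)\longrightarrow\frac1{\beta^2-1}\sum_tC_t\int_1^\beta F_t\Big(\frac uM,x\Big)\,du+\frac{C'x}{\beta+1}.
\end{equation}
The sum is locally finite, so the limit is continuous in $(x,\beta)$. This proves Theorem \ref{TypeI}.

\end{document}
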